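\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\ren}{\mathbb{R}^N}
\newcommand{\ve}{\varepsilon}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Res}{\mathcal{R}}
\newcommand{\jp}[1]{\langle #1\rangle}
\newcommand{\pf}{\noindent{\sl Proof.} }
\newcommand{\qed}{\hfill$\square$\medskip}

\begin{document}
\title{\textbf{Quantitative uniqueness of Barenblatt solutions and sharp convergence rates for the fractional porous medium equation}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a quantitative form to V\'azquez's theorems on the uniqueness and attractivity of the fundamental solution of $\partial_tu+(-\Delta)^su^m=0$, for all $N\ge1$, $0<s<1$ and $m>(N-2s)_+/N$. Solutions with centred, sufficiently decaying data approach it in relative error, uniformly in $\ren$, at the rate $t^{-\min\{1,2\beta\}}$, where $1/\beta=N(m-1)+2s$. There is an extra factor $\log t$ when $2\beta=1$. For every $m\ne1$ these rates, logarithm included, are optimal even in $L^1$.
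\end{abstract}

\tableofcontents

\section{Introduction}

The purpose of this paper is to find how fast the nonnegative solutions of
\begin{equation}\label{eq}
\partial_tu+(-\Delta)^s(u^m)=0,\qquad x\in\ren,\ t>0,
\end{equation}
approach the fundamental solution. Throughout, $N\ge1$, $0<s<1$ and $m>m_c=(N-2s)_+/N$.

V\'azquez \cite{V} proved that in this range there is exactly one solution with initial datum $M\delta_0$, the Barenblatt solution
$$
B_M(x,t)=t^{-\alpha}F_M(xt^{-\beta}),\qquad \beta=\frac1{N(m-1)+2s},\quad \alpha=N\beta .
$$
He deduced that $t^\alpha\|u(t)-B_M(t)\|_\infty\to0$ for every solution of mass $M$. The proof is by compactness. It gives no rate, and it does not identify the tail of $u$.

We obtain both. Put $m_2=(N+2-2s)/N>1$, the exponent for which $2\beta=1$, and for $t\ge1$ let
$$
\eta(t)=\frac1t\Big(1+\int_1^t\tau^{-2\beta}d\tau\Big)\asymp
\begin{cases}t^{-1},& m_c<m<m_2,\\ t^{-1}(1+\log t),& m=m_2,\\ t^{-2\beta},& m>m_2.\end{cases}
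$$

\begin{thm}\label{thm.main}
There is $C=C(N,s,m)$ with the following property. Let $u$ be any solution of \eqref{eq} whose initial datum is a nonnegative measure of mass $M>0$, supported in $\{|x|\le R\}$, with centre of mass at the origin. Let $T=M^{1-m}R^{1/\beta}$. Then
\begin{equation}\label{main}
\sup_{x\in\ren}\Big|\frac{u(x,t)}{B_M(x,t)}-1\Big|\le C\,\eta(t/T)\qquad\text{for all } t\ge CT.
\end{equation}
\end{thm}

For the datum $M\delta_0$ we may let $R\to0$, and we recover the uniqueness of the fundamental solution. For fixed $t$, \eqref{main} is a stability estimate for that uniqueness theorem. For fixed $R$, it is a rate of convergence as $t\to\infty$.

Theorem \ref{thm.main} follows from an estimate for general tails. From now on we normalize $M=1$ and write $B=B_1$, $F=F_1$. We measure the distance from $u_0$ to $\delta_0$ at scale $r$ by
$$
\Omega(r)=\int\min\Big\{1,\frac{|x|^2}{r^2}\Big\}u_0\,dx+\frac1r\Big|\int_{|x|<r}x\,u_0\,dx\Big|
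+\operatorname*{ess\,sup}_{|x|\ge r}\frac{u_0(x)}{r^{-N}F(x/r)} .
$$

\begin{thm}\label{thm.gen}
There are $\ve_0\in(0,1)$ and $C$, depending only on $N,s,m$, with the following property. Let $u_0\ge0$ with $\int u_0=1$, and let $T>0$. Let $\omega:[T,\infty)\to(0,\ve_0]$ be continuous and nonincreasing, with $\Omega(t^\beta)\le\omega(t)$. Then for all $t\ge T$
\begin{equation}\label{gen}
\Big\|\frac{u(t)}{B(t)}-1\Big\|_\infty\le C\,E(t),\qquad E(t):=\frac1t\Big(T+\int_T^t\omega(\tau)\,d\tau\Big).
\end{equation}
\end{thm}

\begin{cor}\label{cor}
Let $u$ have mass one. In {\rm(a)} and {\rm(b)} let $u_0\in L^1$, and place the origin at its centre of mass if $\int|x|u_0<\infty$.

{\rm(a)} If $u_0=O(F)$ at infinity, then $u(t)/B(t)\to1$ uniformly. If moreover $m<1$, the error is $O(1/t)$.

{\rm(b)} If $m\ge1$ and $u_0=O(|x|^{-N-k})$ at infinity with $k>\min\{2,1/\beta\}$, the error is $O(\eta(t))$.

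{\rm(c)} If the datum is an arbitrary probability measure $\mu$, then for all $R,t>0$
$$
\|u(t)-B(t)\|_1\le C\big(\mu\{|x|\ge R\}+R\,t^{-\beta}+R^{1/\beta}t^{-1}\big).
$$
\end{cor}

The rates in (a) and (b) cannot be improved in any nonlinear case, even in the weaker $L^1$ norm.

\begin{thm}\label{thm.opt}
For every $m\ne1$ there is a radial datum $u_0$ of mass one such that
\begin{equation}\label{opt}
\liminf_{t\to\infty}\ \eta(t)^{-1}\|u(t)-B(t)\|_1>0 .
\end{equation}
If $m<1$ one can take $u_0=F$. If $m>1$ one can take $u_0$ bounded and compactly supported. If $m>m_2$, every centred, compactly supported $u_0\in L^1$ of mass one satisfies \eqref{opt}.
\end{thm}

Sections \ref{sec.prelim} to \ref{sec.rough} contain the tools and the first bounds. In Section \ref{sec.pot} we obtain the rate for a potential of $u-B$. In Section \ref{sec.transfer} we pass it on to $u/B$, which proves the first three results. Theorem \ref{thm.opt} is proved in Section \ref{sec.opt}.

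\section{Background and historical perspective}

For $s=1$, rates of convergence to the Barenblatt solution are usually derived from entropies and the gradient flow structure, see \cite{CT,O,BDGV}. Convergence in relative error holds for fast diffusion \cite{V03}. It fails for $m>1$ because of the free boundary.

The closest precedent of our method is the work of Kim and McCann \cite{KM}, also for $s=1$. They compare Newtonian potentials of $u$ and of time translates of $B$. This gives the rate $1/t$ in relative error for $(N-2)_+/N<m\le N/(N+2)$, and for larger $m<1$ if more moments are matched. We take that idea from them. Potentials had been used earlier for uniqueness by Pierre \cite{P}, and they play the same role in \cite{V}.

\medskip\noindent{\sc The fractional equation.} The $L^1$ theory is due to de Pablo, Quir\'os, Rodr\'{\i}guez and V\'azquez \cite{PQRV}. Lower bounds for the tails were found by Bonforte and V\'azquez \cite{BV}. The uniqueness theorem of \cite{V} was extended to general measures by Grillo, Muratori and Punzo \cite{GMP} for $m>1$, and by Ruiz-Cases \cite{RC} for $m<1$. The convergence theorem was extended to other kernels and nonlinearities in \cite{PQR,PQRC}. These convergence results are qualitative.

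Rates are known for $m=1$, where there is a representation formula \cite{IKM,V18}. They are also known for the different model with fractional pressure in one dimension \cite{CHSV}. We know of no earlier rate for \eqref{eq} in this range with $m\neq1$, nor of a proof of convergence in relative error.

\medskip\noindent{\sc The method.} Two ingredients are added to the idea of \cite{KM}. First, we cut off the potential of $u_0-\delta_0$ at the moving scale $t^\beta$, and compensate by letting the time translation vary. This removes both the upper restriction on $m$ and the matching of higher moments.

Second, we return from the potential to the density with no loss in the rate, by means of the nonlocal remainder in Kato's inequality. That control of a weak norm forces strong fractional dissipation is the principle behind the nonlinear maximum principles of Constantin and Vicol \cite{CV}. We use it at a length scale that depends on the point.

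\section{Preliminaries}\label{sec.prelim}

\noindent{\sc Notation.} Until Section \ref{sec.opt}, the constants $c,C$ and those implicit in $\asymp$ depend only on $N,s,m$, unless otherwise indicated. We write $D_R=\{|x|<R\}$ and $\jp x=(1+|x|^2)^{1/2}$, and $C_0$ is the space of continuous functions vanishing at infinity. We fix a smooth, radial, nonincreasing $\chi$, equal to $1$ in $D_1$ and to $0$ outside $D_2$, and put $\chi_r=\chi(\cdot/r)$. By $\phi_\rho$ we denote a standard mollifier supported in $D_\rho$.

Let $\LL=(-\Delta)^s$, with kernel $c_{N,s}|x-y|^{-N-2s}$. For $g\ge0$ put
$$
\KK[g](x)=c_{N,s}\int\frac{g(y)}{|x-y|^{N+2s}}\,dy\in[0,\infty].
$$
We shall use the elementary inequalities
\begin{gather}
\KK[g]\ge c\rho^{-2s}\phi_\rho*g,\qquad |\LL\phi_\rho(x)|\le C(\rho+|x|)^{-N-2s},\label{moll}\\
a^m-b^m\ge\min\{1,m\}\,a^{m-1}(a-b)\qquad(a>b\ge0).\label{ab}
\end{gather}

\noindent{\sc Solutions.} By \cite[Theorems 2.1, 2.2]{PQRV}, each $0\le u_0\in L^1$ generates a unique weak solution $u\in C([0,\infty);L^1)$. It is nonnegative, it is continuous for $t>0$, it conserves mass, and $\partial_tu\in L^\infty((\tau,\infty);L^1)$ for $\tau>0$. The flow preserves order and contracts the $L^1$ distance, and $\|u(t)\|_\infty\le Ct^{-\alpha}\|u_0\|_1^{2s\beta}$. Since $\alpha(m-1)=1-2s\beta<1$, it follows that
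\begin{equation}\label{Lp}
\int_0^1\|u^m(t)\|_p\,dt\le C\quad\text{if }\|u_0\|_1\le2,\qquad p:=\max\{1,1/m\}.
\end{equation}
Positive solutions are classical; in particular $\partial_tu$ is continuous \cite{VPQR}.

A solution with a measure $\mu\ge0$ as datum is a function $u\ge0$ such that $u(\cdot,\cdot+\tau)$ is a solution as above for every $\tau>0$, and $u(t)\to\mu$ against bounded continuous functions as $t\to0$.

\medskip\noindent{\sc Results taken from \cite{V}.} The solution $B$ exists, and $F$ is positive, continuous, radial and nonincreasing. It satisfies
\begin{equation}\label{prof}
\LL F^m=\beta\,\nabla\cdot(xF)=\beta(NF+rF').
\end{equation}
If $m\ge1$, then $r^{N+2s}F(r)$ has a finite positive limit at infinity. If $m<1$, then $r^{2s/(1-m)}F(r)$ is nondecreasing. We also use the reflection principle: if $\Pi$ is the reflection in the boundary of a half-space $H$ and $u_0\le u_0\circ\Pi$ in $H$, then $u(t)\le u(t)\circ\Pi$ in $H$ for all $t>0$.

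\medskip\noindent{\sc Scaling.} The change $u\mapsto M^{-1}u(x,M^{1-m}t)$ reduces the mass to one. The change $u\mapsto\lambda^\alpha u(\lambda^\beta x,\lambda t)$ preserves the equation, the mass and $B$, and replaces $\Omega(r)$ by $\Omega(\lambda^\beta r)$. Note that $1-\alpha m=(2s-N)\beta$.

\medskip\noindent{\sc Two maximum principles.} In both of them we keep the nonlocal remainder.

\begin{lem}\label{lem.touch}
Let $g\in C_0$ attain its global minimum at $x_0$. Suppose that $\LL g\ge h$ in distributions near $x_0$, with $h$ continuous. Then $h(x_0)\le-\KK[g-g(x_0)](x_0)\le0$.
\end{lem}

\pf Take $\psi\in C_c^\infty$ with $0\le\psi\le1$ and $\psi=1$ only at $x_0$. For $\delta>0$, the mollifications $g_n$ of $g-\delta\psi$ have minima at points $x_n\to x_0$. There
$$
h(x_0)-C\delta-o(1)\le\LL g_n(x_n)=-\KK[g_n-g_n(x_n)](x_n).
$$
Apply Fatou's lemma, and then let $\delta\to0$. \qed

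\begin{lem}\label{lem.kato}
Let $u,v\ge0$ be bounded and belong to $W^{1,1}(I;L^1)$ for an interval $I$. Suppose that $\Res_u=\partial_tu+\LL u^m$ and $\Res_v=\partial_tv+\LL v^m$ are integrable. Then for a.e.\ $t$
$$
\frac d{dt}\int(u-v)_+\,dx\le\int_{\{u>v\}}\Big(\Res_u-\Res_v-\KK[(v^m-u^m)_+]\Big)dx .
$$
\end{lem}

\pf For a.e.\ $t$ the function $g=u^m-v^m$ lies in $L^p\cap L^\infty$, and $\LL g\in L^1$. We must show that $\int_{\{g>0\}}\LL g\ge\int_{\{g>0\}}\KK[g_-]$.

Let $j$ be smooth and convex, with $j=0$ on $(-\infty,0]$ and $j'\le1$. For all real $a,b$ we have $j(b)-j(a)-j'(a)(b-a)\ge j'(a)\,b_-$. As in the inequality of C\'ordoba and C\'ordoba \cite{CC}, the mollifications $g_n$ of $g$ therefore satisfy
$$
j'(g_n)\LL g_n\ge\LL j(g_n)+j'(g_n)\KK[(g_n)_-].
$$
Integrate against $\chi_R$ and let $R\to\infty$. The contribution of $\LL j(g_n)$ is at most $C\|g\|_pR^{N(1-m)_+-2s}$ in absolute value, which tends to zero because $m>m_c$. Next let $n\to\infty$, using Fatou's lemma. Finally let $j'$ increase to $1_{(0,\infty)}$. \qed

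\noindent{\sc A truncated kernel.} Let $V$ be the fundamental solution of $\LL$. It is a positive multiple of $|x|^{2s-N}$, of $-\log|x|$ or of $-|x|^{2s-1}$, according as $N>2s$, $N=2s$ or $N<2s$. In all cases $V$ is radially decreasing, and $\Delta V=c|x|^{2s-N-2}>0$ for $x\ne0$. Put
$$
V_r(x)=r^{2s-N}(\chi V)(x/r),\qquad G=\LL((1-\chi)V),\qquad G_r=r^{-N}G(\cdot/r).
$$
Then $\|V_r\|_1=Cr^{2s}$, $V_r\in L^q$ for some $q>1$, and $\LL V_r=\delta_0-G_r$. The function $G$ is smooth and equals $-\LL(\chi V)$ away from $0$. Hence $|D^jG|\le C\jp x^{-N-2s}$ for $j\le2$. For $Y\in L^1+L^\infty$ we obtain
\begin{equation}\label{param}
Y=V_\rho*\LL Y+G_\rho*Y\qquad\text{for every }\rho>0 .
\end{equation}
Also, $r\partial_rV_r=r^{2s-N}H(\cdot/r)$, where $H=(2s-N)\chi V-x\cdot\nabla(\chi V)$ is constant near $0$ and so belongs to $C_c^\infty$. With this kernel the case $N\le 2s$ needs no separate treatment.

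\section{Properties of the profile}

Let $J(r)=\int_{D_r}F^m$.

\begin{prop}\label{prop.F}
{\rm(a)} $F\ge c\jp x^{-N-2s}$ and $F^{m-1}\le C\jp x^{2s}$. Moreover $F(x)\asymp F(y)$ if $\jp x\asymp\jp y$, so that $B(x,\theta)\asymp B(x,t)$ if $\theta\asymp t$.

{\rm(b)} $J(r)\le Cr^{N+2s}F(r)$ for $r\ge1$.

{\rm(c)} There is $k_0>0$, with $k_0>1/\beta$ if $m<1$, such that $F(\lambda r)\le C\lambda^{-N-k_0}F(r)$ for $\lambda,r\ge1$. Equivalently, $B(x,\tau)\le C(\tau/t)^{k_0\beta}B(x,t)$ for $\tau\le t$ and $|x|\ge t^\beta$.

{\rm(d)} $\displaystyle\int\frac{F^m(y)\,dy}{(\rho+|x-y|)^{N+2s}}\le C\big(\rho^{-2s}F^m(x)+F(x)\big)$ for all $x$ and all $\rho>0$.
\end{prop}

\pf If $m\ge1$, then $F\asymp\jp x^{-N-2s}$ and (a)--(c) are clear.

Let $m<1$. The monotonicity of $r^{2s/(1-m)}F$ gives $F^{m-1}\le C\jp x^{2s}$. Testing \eqref{prof} with $\chi_r$ gives
$$
cr^NF(2r)\le\int F^m\LL\chi_r\le Cr^NF(r).
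$$
Now $\LL\chi\ge c$ in $D_1$, $\LL\chi\le0$ outside $D_2$, and $|\LL\chi|\le C\jp x^{-N-2s}$. Hence $r^NF(2r)\le Cr^{-2s}J(2r)$ for all $r$, while for $r\ge1$
$$
r^{-2s}J(r)\le Cr^NF(r)+Cr^{N-2s}F^m(r)\le Cr^NF(r).
$$
Thus $F\asymp r^{-N-2s}J$ for $r\ge1$, and so $(J^{1-m})'\asymp r^{N-1-(N+2s)m}$. Integrating, we find that for large $r$ the profile is comparable to
$$
r^{-N-2s},\qquad r^{-N-2s}(\log r)^{1/(1-m)},\qquad r^{-2s/(1-m)},
$$
according as $m$ is greater than, equal to or less than $N/(N+2s)$. This proves (a)--(c) with any $k_0<\min\{2s,\frac{2s}{1-m}-N\}$. Both of these numbers exceed $1/\beta$.

For (d), we have $F(y)\le CF(x)$ unless $|x|>2$ and $|y|<|x|/2$. That region contributes at most $C|x|^{-N-2s}J(|x|)\le CF(x)$. \qed

The next estimate is immediate for $m<1$, but not for $m>1$, where it is false if $s=1$. Its proof combines a two-point argument, in the spirit of \cite{KNV}, with the smallness of oscillations at small scales, as in \cite{CV}.

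\begin{prop}\label{prop.Bt}
There is $P$ such that $r^PF(r)$ is nondecreasing. Consequently $|\partial_tB|\le CB/t$.
\end{prop}

\pf The second claim follows from the first, since $t\partial_tB=-\beta t^{-\alpha}(NF+rF')$. It remains to prove the first for $m\ge1$.

(i) We claim that for every $\gamma>0$ there is $C_\gamma$ such that
\begin{equation}\label{osc}
|\phi_\rho*\LL F^m(z)|\le\gamma\rho^{-2s}F^m(z)+C_\gamma F(z)\qquad\text{for all }z,\ \rho>0 .
\end{equation}
As $\int\LL\phi_\rho=0$, the left-hand side is at most $C\int|F^m(y)-F^m(z)|(\rho+|y-z|)^{-N-2s}dy$. Because $r^{N+2s}F$ has a positive limit, $\log F$ is uniformly continuous. So the region $|y-z|\le d$ contributes at most $\gamma\rho^{-2s}F^m(z)$ if $d=d(\gamma)$ is small. The rest is at most $C_\gamma F(z)$, by Proposition \ref{prop.F}(d) and $F^m\le CF$.

(ii) Let $\varphi(\sigma)=\log F(e^\sigma)$. The function $\varphi(\sigma)+(N+2s)\sigma_+$ has finite limits at $\pm\infty$, and $\varphi\in C^1$ because $\partial_tB$ is continuous. Suppose that the assertion fails for some large $P$. Then
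$$
\varphi(\sigma-h)-\varphi(\sigma)-Ph,\qquad \sigma\in\mathbb R,\ h\ge0,
$$
has a positive supremum. Positive values require $h\le C/P$, and for such $h$ the upper limit as $\sigma\to\pm\infty$ is nonpositive. Hence the supremum is attained at some $(\sigma,h)$ with $h>0$, and there $\varphi'(\sigma)=\varphi'(\sigma-h)=-P$.

Take $|x_0|=e^\sigma$, $\lambda=e^{-h}$ and $q=1+\ve=F(\lambda x_0)/F(x_0)$. Then $\ve>Ph$. By uniform continuity of $\varphi$, we have $\ve\le1$ if $P$ is large. The function $g=q^mF^m-F^m(\lambda\,\cdot)$ is nonnegative and vanishes at $x_0$. Lemma \ref{lem.touch} and \eqref{prof} give
\begin{equation}\label{up}
\KK[g](x_0)\le\beta(P-N)(q^m-\lambda^{2s}q)F(x_0)\le CP\ve F(x_0).
\end{equation}

(iii) Given $K\ge1$, define $\rho$ by $\rho^{-2s}F(x_0)^{m-1}=KP$; thus $\rho\le1$ for large $P$. By \eqref{prof} and \eqref{osc},
\begin{align*}
\phi_\rho*\big(F(\lambda\,\cdot)-F\big)(x_0)
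&=\int_0^h\phi_{\rho e^{-\tau}}*\big(NF-\beta^{-1}\LL F^m\big)(e^{-\tau}x_0)\,d\tau\\
&\le h\,(C_\gamma'+C\gamma KP)F(x_0).
\end{align*}
Using \eqref{moll}, \eqref{ab} and $h<\ve/P$, we get
$$
\KK[g](x_0)\ge cKP\,\phi_\rho*\big(qF-F(\lambda\,\cdot)\big)(x_0)\ge cKP\,\ve F(x_0)\big(c-C'_\gamma/P-C\gamma K\big).
$$
Choose $K$ large, then $\gamma$ small, then $P$ large. This contradicts \eqref{up}. \qed

\section{First bounds for general solutions}\label{sec.rough}

\begin{prop}\label{prop.rough}
Let $u_0\ge0$ have mass one, and suppose that $\Omega(t^\beta)\le1$ for all $t\ge T$.

{\rm(a)} For $t\ge T$ we have $u(t)\le C_1B(t)$. Also $u(x,\tau)\le C_1B(x,t)$ if $0<\tau\le t$ and $|x|\ge8t^\beta$.

{\rm(b)} For $t\ge2T$ we have $u(t)\ge cB(t)$.

{\rm(c)} For every $\delta>0$ there is $C_\delta=C_\delta(N,s,m)$ such that $\|u(t)-B(t)\|_1\le\delta$ for $t\ge C_\delta T$.
\end{prop}

\pf (a) Scale to $t=1$. Then $u_0\le v_0:=u_01_{D_1}+F$, so it suffices to bound the solution $v$ with datum $v_0$.

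If $|y|\le|x|-2$, the half-space of points closer to $x$ than to $y$ does not meet $D_1$, and $v_0\le v_0\circ\Pi$ in it. By reflection, $v(x,\tau)\le v(y,\tau)$. Let $|x|\ge8$ and $r=|x|/4$, and average over $|x|/2\le|y|\le3|x|/4$. For $\tau\le1$ we get
\begin{align*}
v(x,\tau)&\le\frac C{r^N}\int(1-\chi_r)v(\tau)
=\frac C{r^N}\Big(\int(1-\chi_r)F+\int_0^\tau\!\!\int v^m\LL\chi_r\Big)\\
&\le CF(x)+C|x|^{-N-2s}\int_0^1\!\!\int_{D_{|x|}}v^m .
\end{align*}
Here we used conservation of mass and Proposition \ref{prop.F}(c).

If $m\ge1$, \eqref{Lp} gives $v(x,\tau)\le CF(x)$. If $m<1$, let $S$ be the supremum of $v/F$ over $8\le|x|\le\ell$, $0<\tau\le1$; it is finite by \eqref{Lp}. Proposition \ref{prop.F}(b) gives $S\le C+CS^m$, so $S\le C$ independently of $\ell$. In $D_8$ the bound at time $1$ is the smoothing effect.

(b) Scale to $t=1$ and work on the time interval $[\frac12,1]$, where $u\le CF$. For a fixed large $L$ we have $\int_{D_L}u\ge\frac12$, and hence $\int_{D_L}u^m\ge c$.

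Choose $a\in(0,\frac12)$ with $B(a)\le F/2$ outside $D_1$, and let $\psi=\int_a^1B^m\,d\tau$. Then $\psi\asymp F^m$ and $\LL\psi=B(a)-F$. For $v=\kappa(\tau)\psi^{1/m}$ we have
$$
\Res_v=\kappa'\psi^{1/m}+\kappa^m(B(a)-F).
$$
If $m\ge1$, take $\kappa=\delta(\tau-\frac12)$. If $m<1$, take $\kappa=\delta(\tau-\frac12)^{1/(1-m)}$; then $\kappa'=\delta^{1-m}\kappa^m/(1-m)$, so $\Res_v\le0$ outside $D_1$ for small $\delta$. In both cases, for small $\delta$,
$$
\Res_v\le C\delta^{\min\{1,m\}}\jp x^{-N-2s}\le c\jp x^{-N-2s}\int_{D_L}(u^m-v^m)\le\KK[(u^m-v^m)_+].
$$
Since $v(\frac12)=0$, Lemma \ref{lem.kato} gives $v(1)\le u(1)$.

(c) The function $d(t)=\int(u-B)_+=\int(B-u)_+\le1$ is nonincreasing. Suppose that $d(t)\ge\delta/2$ at some $t\ge T$, and scale to $t=1$. By (a), there is $L=L(\delta)$ such that both integrals over $D_L$ are at least $\delta/4$. Hence $|\{u>B\}\cap D_L|\ge c\delta$, and by \eqref{ab} $\int_{D_L}(B^m-u^m)_+$ is bounded below in terms of $\delta$. Lemma \ref{lem.kato} yields $t\,d'(t)\le-c_\delta$ for almost every such $t$. Therefore $d(t)\le\delta/2$ for $t\ge e^{1/c_\delta}T$. \qed

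\section{The rate for a truncated potential}\label{sec.pot}

In this section and the next we assume the hypotheses of Theorem \ref{thm.gen}; the number $\ve_0$ is fixed below. Put $w=u-B$ and $w_0=u_0-\delta_0$, and define
$$
\Phi_r=V_r*(\chi_rw_0),\qquad Z(t)=\Phi_{t^\beta}-\int_0^t(u^m-B^m)\,d\tau .
$$
The function $\Phi_r$ vanishes outside $D_{4r}$, and $\|\Phi_r\|_1\le Cr^{2s}$.

\begin{lem}\label{lem.Z}
We have $Z\in C^1([T,\infty);C_0)$ and
\begin{equation}\label{sys}
\LL Z=w-e,\qquad \partial_tZ=f-(u^m-B^m),
\end{equation}
where $|e|\le C\omega B$ and $|f|\le C\omega B^m$.
\end{lem}

\pf Let $r=t^\beta$. By Taylor's formula in $D_r$,
\begin{equation}\label{mom}
|\langle w_0,\psi(\cdot/r)\rangle|\le C\,\Omega(r)\|\psi\|_{C^2}.
\end{equation}
Since $w(t)-w_0=-\LL\int_0^t(u^m-B^m)$, the first equation holds with
$$
e=w_0-\LL\Phi_r=(1-\chi_r)u_0+G_r*(\chi_rw_0).
$$
The first term is at most $\omega B$, by the definition of $\Omega$. By \eqref{mom} with $\psi(z)=\chi(z)G(x/r-z)$, the second is bounded by $C\omega r^{-N}\jp{x/r}^{-N-2s}\le C\omega B$.

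The second equation holds with
$$
f=\partial_t\Phi_{t^\beta}=\frac\beta t\Big(r^{2s-N}H(\cdot/r)*(\chi_rw_0)+V_r*\big((r\partial_r\chi_r)u_0\big)\Big).
$$
Use \eqref{mom} for the first term, and $|r\partial_r\chi_r|u_0\le C\omega r^{-N}$ for the second. We find that $f$ is continuous, vanishes outside $D_{4r}$, and satisfies $|f|\le C\omega t^{-1}r^{2s-N}=C\omega t^{-\alpha m}$. Thus $|f|\le C\omega B^m$.

Finally, $Z(t)\in L^1+L^p$ by \eqref{Lp}, and $\LL Z(t)\in L^1\cap L^\infty$. So $Z(t)\in C_0$ by \eqref{param}. The derivative $\partial_tZ$ is continuous with values in $C_0$ because $u\le C_1B$. \qed

If $u$ were $B(x,\theta)$, the potential of $u-B(t)$ would be the oriented integral $\int_\theta^tB^m\,d\tau$. We use this function as a barrier, with a variable $\theta$.

\begin{lem}\label{lem.bar}
Let $Z\in C^1([t_1,t_2];C_0)$ be any function satisfying a system of the form \eqref{sys}. Let $\theta(t)>0$ be of class $C^1$, and let $\bar e$ be continuous. If
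$$
e\le\bar e,\qquad \theta'B^m(\theta)+f\ge\big(B(\theta)+\bar e\big)_+^m,
$$
then the inequality $Z\ge\int_{\theta(t)}^tB^m\,d\tau$ holds on $[t_1,t_2]$ provided it holds at $t_1$. The same is true with all three inequalities reversed.
\end{lem}

\pf The difference $Y=Z-\int_\theta^tB^m$ satisfies
$$
\LL Y=u-B(\theta)-e,\qquad \partial_tY=f-u^m+\theta'B^m(\theta).
$$
At any point where $Y(t)$ attains a negative minimum, Lemma \ref{lem.touch} gives $u\le B(\theta)+\bar e$, and so $\partial_tY\ge0$. Thus the Lipschitz function $\inf_xY(x,t)$ has nonnegative right derivative wherever it is negative. Hence it stays nonnegative. For the reversed statement, argue with $-Y$. \qed

\begin{prop}\label{prop.Z}
There are $\ve_0,T_0\in(0,\frac14)$, depending only on $N,s,m$, such that
$$
|Z(x,t)|\le C\,tE(t)\,B^m(x,t)\qquad\text{for }t\ge T/T_0 .
$$
\end{prop}

\pf The statement is scale invariant, so we may take $T=T_0$ and $t\ge1$. We first find $a\in(0,\frac12)$ and $b>2$ such that
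\begin{equation}\label{init}
-\int_1^bB^m\,d\tau\le Z(1)\le\int_a^1B^m\,d\tau .
\end{equation}

(i) {\sc The outer region.} For $|x|\ge8$ we have $\Phi_1=0$, and \eqref{init} reads
$$
\int_0^aB^m\le\int_0^1u^m\le\int_0^bB^m .
$$
The middle term is comparable to $F^m$, by Proposition \ref{prop.rough}. By Proposition \ref{prop.F}(c), the first is at most $CaF^m$, and the last is at least $c(b-1)F^m$ if $|x|\ge b^\beta$. This fixes $a$ and $b$, independently of $T_0$ and $\ve_0$. It proves \eqref{init} for $|x|\ge\max\{8,b^\beta\}$.

(ii) {\sc The inner region.} In the remaining ball it suffices to make $\|Z(1)\|_\infty$ small. By \eqref{param} and \eqref{Lp}, for $\rho\ge1$
$$
\|Z(1)\|_\infty\le\|V_\rho\|_q\,\|w(1)-e(1)\|_{q'}+C\rho^{-N/p}.
$$
Fix $\rho$ large. The function $w(1)-e(1)$ is bounded by $C$. By Proposition \ref{prop.rough}(c) and Lemma \ref{lem.Z}, its $L^1$ norm is as small as we wish if $T_0$ and $\ve_0$ are small. Since $q'<\infty$, this proves \eqref{init}.

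(iii) {\sc Propagation.} Define $\theta_\pm$ by
$$
\theta_\pm'=1\pm A\omega,\qquad \theta_-(1)=a,\quad\theta_+(1)=b .
$$
If $A\ve_0\le\frac12$, then $at\le\theta_-\le t\le\theta_+\le bt$. Hence $|e|\le C_2\omega B(\theta_\pm)$ and $|f|\le C_2\omega B^m(\theta_\pm)$, with $C_2$ independent of $A$. Lemma \ref{lem.bar} applies with $\bar e=\pm C_2\omega B(\theta_\pm)$ as soon as
$$
1+A\omega\ge(1+C_2\omega)^m+C_2\omega,\qquad 1-A\omega\le(1-C_2\omega)_+^m-C_2\omega .
$$
Choose $A$ so that these hold for all $\omega\in[0,1]$, and then reduce $\ve_0$. We conclude that
$$
|Z|\le C(\theta_+-\theta_-)B^m\le C\Big(1+\int_1^t\omega\Big)B^m\le CtE\,B^m .
$$
\qed

\section{Convergence in relative error}\label{sec.transfer}

\noindent{\sl Proof of Theorem \ref{thm.gen}.} We keep the normalization $T=T_0$. Since $\omega\le1$ is nonincreasing, we have $\omega\le E$ and $-E\le tE'\le0$. For $T_0\le t\le1$ we have $E\ge T_0$, so \eqref{gen} follows from Proposition \ref{prop.rough}(a). For $t\ge1$ we know that
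\begin{equation}\label{know}
0\le u\le C_1B,\qquad w=\LL Z+e,\qquad |Z|\le CtE\,B^m,\qquad |e|\le CE\,B,
\end{equation}
where we may assume $C_1\ge1$. Put $\ve(t)=KE(t)$.

(i) {\sc The dissipation is large everywhere.} We claim that for every large $\Lambda$ and every $K\ge C\Lambda$,
\begin{equation}\label{diss}
\KK\Big[B^{m-1}\Big(\frac\ve2B\pm w\Big)_+\Big]\ge c\Lambda\,\frac{\ve B}t\qquad\text{in }\ren\times[1,\infty).
\end{equation}
Fix a time, regard $E$ and $\ve$ as numbers, and rescale that time to $1$. Given $x$, define $\rho$ by
$$
\rho^{-2s}F(x)^{m-1}=\Lambda .
$$
By Proposition \ref{prop.F}(a), $\rho\le\jp x/2$ if $\Lambda$ is large. So $F\asymp F(x)$ in the ball of centre $x$ and radius $\rho$. By \eqref{know}, \eqref{moll} and Proposition \ref{prop.F}(d),
$$
|\phi_\rho*w(x)|\le|\LL\phi_\rho*Z(x)|+CEF(x)\le CE\big(\rho^{-2s}F^m(x)+F(x)\big)\le C\Lambda E\,F(x).
$$
By \eqref{moll} again, the left-hand side of \eqref{diss} is at least
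$$
c\Lambda\,\phi_\rho*\Big(\frac\ve2F\pm w\Big)(x)\ge c\Lambda\,(c\ve-C\Lambda E)F(x).
$$
This proves the claim.

(ii) {\sc The barriers.} Let $v=\kappa(t)B$ with $\kappa=1\pm\ve$, at times when $0\le\kappa\le1+C_1$. By Proposition \ref{prop.Bt},
\begin{equation}\label{resid}
|\Res_v|=|\kappa'B+(\kappa-\kappa^m)\partial_tB|\le C\ve B/t,
\end{equation}
with $C$ independent of $K$. For $\kappa=1+\ve$, \eqref{ab} gives
$$
(v^m-u^m)_+\ge cB^{m-1}\big(\tfrac\ve2B-w\big)_+ .
$$
For $\kappa=1-\ve$ we have $B/2\le u\le C_1B$ wherever $\frac\ve2B+w>0$, and so
$$
(u^m-v^m)_+\ge cB^{m-1}\big(\tfrac\ve2B+w\big)_+ .
$$
Fix $\Lambda$ so large that, by \eqref{diss} and \eqref{resid}, the image under $\KK$ of each left-hand side exceeds the corresponding $|\Res_v|$. Then fix $K\ge\max\{C\Lambda,C_1/T_0\}$. By Lemma \ref{lem.kato},
\begin{align*}
&\textstyle\int(u-(1+\ve)B)_+\quad\text{is nonincreasing while }\ve\le C_1,\\
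&\textstyle\int((1-\ve)B-u)_+\quad\text{is nonincreasing while }\ve\le1 .
\end{align*}
The first integral vanishes when $\ve\ge C_1$, and the second when $\ve\ge1$. Since $\ve$ is continuous and nonincreasing with $\ve(1)\ge C_1$, both vanish for all $t\ge1$. \qed

\noindent{\sl Proof of Theorem \ref{thm.main}.} Let $M=1$. If the datum is a function, then $\Omega(r)\le R^2/r^2$ for $r>R$. Theorem \ref{thm.gen}, with $\omega=R^2t^{-2\beta}$ and starting time $(R^2/\ve_0)^{1/(2\beta)}$, gives \eqref{main}.

If the datum is a measure, let $u_\tau$ be the solution whose datum is $u(\tau)1_{D_{2R}}$, normalized to mass one. As $\tau\to0$, the $L^1$ distance from this datum to $u(\tau)$ tends to zero, and so does its centre of mass $x_\tau$. By contraction, $u_\tau(t)\to u(t)$ in $L^1$. Apply \eqref{main} to $u_\tau(\cdot+x_\tau)$ with radius $3R$, and pass to the limit. \qed

\noindent{\sl Proof of Corollary \ref{cor}.} Suppose that $u_0=O(|x|^{-N-k})$ with $k>0$ and $k\ne1,2$. With our choice of origin, the first two terms of $\Omega(r)$ are $O(r^{-\min\{k,2\}})$.

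In (a) this applies with any such $k\le k_0$, and the third term is $O(r^{-k_0})$ by Proposition \ref{prop.F}(c). So $E(t)\to0$. If $m<1$ we can take $k\in(1/\beta,2)$, and then $\omega$ is integrable.

In (b) we have $k>2s$, so the third term is $O(r^{-k})$. Decreasing $k$ slightly if necessary, we can take $\omega$ integrable when $2\beta>1$, and $\omega=O(t^{-2\beta})$ when $2\beta\le1$.

In (c) we may assume $\mu\{|x|\ge R\}<\frac12$ and $t\ge CR^{1/\beta}$, since otherwise there is nothing to prove. Define $u_\tau$ and $x_\tau$ as above, with $D_R$ in place of $D_{2R}$. Then
$$
\limsup_{\tau\to0}\|u_\tau(t)-u(t)\|_1\le2\mu\{|x|\ge R\}.
$$
Apply Theorem \ref{thm.main} to $u_\tau(\cdot+x_\tau)$, and use $\eta(t)\le C(t^{-1}+t^{-\beta})$. Finally, $\|B(\cdot-x_\tau,t)-B(t)\|_1\le CRt^{-\beta}$, because $F$ has finite total variation. \qed

\section{Optimality of the rates}\label{sec.opt}

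We prove Theorem \ref{thm.opt}. Constants may now depend on the datum, unless we say otherwise.

\medskip\noindent{\bf \ref{sec.opt}.1. The case $m<1$.} The solution with datum $F$ is $B(t+1)$. By self-similarity, $t\,\|B(t+1)-B(t)\|_1\to\beta\|NF+rF'\|_1>0$.

\medskip\noindent{\bf \ref{sec.opt}.2. The case $m>m_2$.} Let $u_0$ be centred and compactly supported. Choose a radial $\zeta\in C_c^\infty(\{1<|x|<2\})$ with $\int\zeta=0$ and $\int\zeta\,\Delta V=2N$. Then $\psi=V*\zeta$ is smooth, radial and bounded, $\LL\psi=\zeta$, and $\psi(x)=\psi(0)+|x|^2+O(|x|^4)$.

Test the equation with $\psi(x/r)$, where $r=\Lambda t^\beta$ and $\Lambda\ge4$. Since $\Phi_{t^\beta}=0$ on the support of $\zeta(\cdot/r)$,
$$
r^2\int w(t)\,\psi(x/r)\,dx=\int|x|^2u_0\,dx+o(1)+r^{2-2s}\int Z(t)\,\zeta(x/r)\,dx .
$$
By Proposition \ref{prop.Z}, $|Z|\le Ct^{1-2\beta}B^m$. So the last term is bounded by $C\Lambda^{N+2-2s-(N+2s)m}$, and this exponent is negative. Fixing $\Lambda$ large gives $\|w(t)\|_1\ge ct^{-2\beta}$ for large $t$.

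\medskip\noindent{\bf \ref{sec.opt}.3. The case $1<m\le m_2$.} Put $k=1/\beta\in(2s,2]$, so that $Nm=N-2s+k$. We show that an initial potential with a tail $|x|^{-Nm}$ delays the solution by a time of order $\log t$.

\smallskip
(i) {\sc The datum.} Let $u_0$ be the multiple of $|x|^{-N-k}1_{\{1<|x|<L\}}$ that has mass one. If $k=2$ we take $L=2$. If $k<2$, then $L$ will be large, and the constants in steps (i)--(iii) do not depend on it.

Let $\sigma$ be the uniform probability measure on the unit sphere, and let $Q=V*\sigma-V$. Since $V$ is decreasing and strictly subharmonic away from $0$, the radial function $Q(\varrho)$ is increasing on $(0,1)$ and positive on $(1,\infty)$. Also $Q(\varrho)\sim c\varrho^{2s-N-2}$ at infinity. So $Q\in L^1(\ren)$, and $\int_{\ren}Q=0$ because $|\xi|^{2s}\widehat Q=\widehat\sigma-1=O(|\xi|^2)$. Hence $Q$ changes sign exactly once, from negative to positive, at some $\varrho_0\in(0,1]$. It follows that
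$$
\int_0^\infty Q\,\varrho^{Nm-1}d\varrho=\int_0^\infty Q\,\varrho^{N-1}\big(\varrho^{N(m-1)}-\varrho_0^{N(m-1)}\big)d\varrho\in(0,\infty].
$$
Writing $u_0$ as a superposition of spheres, we find
$$
W_0(x):=V*w_0(x)=\frac{k}{1-L^{-k}}\,|x|^{-Nm}\int_{|x|/L}^{|x|}Q\,\varrho^{Nm-1}d\varrho,
$$
and $\|W_0\|_1\le C\int_1^Lr^{2s-k-1}dr\le C$. Therefore there are $c_0,R_0>0$ such that
\begin{equation}\label{W0}
W_0(x)\ge c_0\,\chi_\ell(x)\,|x|^{-Nm}\qquad\text{for }|x|\ge R_0 .
\end{equation}
Here $\ell=\varrho_0L/2$ if $k<2$. If $k=2$, the asymptotics of $Q$ give \eqref{W0} with $\ell=\infty$, that is, with $\chi_\ell\equiv1$.

Let $W=W_0-\int_0^t(u^m-B^m)$. Then $\LL W=w$, and $W=W_0+Z$ outside $D_{4t^\beta}$. Since $\Omega(r)\le Cr^{-k}$ for $r\ge1$, Theorem \ref{thm.gen} and Proposition \ref{prop.Z} give, for large $t$,
$$
|w|\le Ct^{-1}(\log t)\,B,\qquad |Z|\le C(\log t)\,B^m .
$$
Also $\|W(t)\|_1\le Ct^{2s\beta}$. Use \eqref{param} with $\rho=Kt^\beta$, and let first $t$ and then $K$ tend to infinity. This shows that $W(t)\in C_0$ and
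\begin{equation}\label{Wsmall}
\|W(t)\|_\infty=o(t^{1-\alpha m}),\qquad\text{uniformly in }L.
\end{equation}

(ii) {\sc A corrector.} Let $\Gamma(z)=|z|^{-Nm}g(|z|)$, where $g=0$ on $[0,1]$ and $g(\varrho)=e^{-1/(\varrho-1)}$ for $\varrho>1$. The function $\LL\Gamma$ is continuous and is negative for $|z|\le1$. Since $|D^j\Gamma|\le C\jp z^{-Nm-j}$ for $j\le2$ and $m>1$, we have $|z|^{N+2s}\LL\Gamma\to-c_{N,s}\int\Gamma$ at infinity. So there are $1<a<b$ with
$$
\LL\Gamma\le-c\jp z^{-N-2s}\qquad\text{outside the annulus }a\le|z|\le b .
$$
Put $\Psi_0(x,t)=|x|^{-Nm}g(|x|/r)=r^{-Nm}\Gamma(x/r)$, where $r=\Lambda t^\beta$. Let $\theta\in[t/2,2t]$. We have $\partial_t\Psi_0\le0$ everywhere, and for $ar\le|x|\le br$
$$
\partial_t\Psi_0\le-ct^{-1}r^{-Nm},\qquad B(\theta)^{m-1}|\LL\Psi_0|\le C\Lambda^{-2s}t^{-1}r^{-Nm}.
$$
Fix $\Lambda\ge4$ large. Since $r^{-Nm-2s}\asymp t^{-1-\alpha}$, we obtain in all of $\ren$
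$$
\partial_t\Psi_0+mB(\theta)^{m-1}\LL\Psi_0\le-\frac ctB^m(\theta),\qquad |\LL\Psi_0|\le\frac CtB(\theta).
$$
Outside the annulus the first inequality holds even without the term $\partial_t\Psi_0$.

Now let $\Psi=c_0\chi_\ell\Psi_0$, for times $t\le T_L$, where $b\Lambda T_L^\beta=\ell$. For such times $\chi_\ell=1$ on the annulus. Moreover
$$
|\LL((1-\chi_\ell)\Psi_0)|\le C\ell^{-Nm-2s}\jp{x/\ell}^{-N-2s}\le C\gamma(t)B(\theta),\qquad \gamma(t)=\frac1{T_L}\Big(\frac{T_L}t\Big)^{2s\beta}.
$$
As $2s\beta<1$, we have $\gamma\le1/t$ and $\int_0^{T_L}\gamma\le C$. If $k=2$, we set $T_L=\infty$ and $\gamma=0$. Taylor's formula gives, for large $t\le T_L$,
\begin{equation}\label{sub}
\big(B(\theta)+\LL\Psi\big)_+^m+\partial_t\Psi\le\Big(1-\frac ct+C\gamma(t)+\frac C{t^2}\Big)B^m(\theta).
\end{equation}

(iii) {\sc Comparison.} For a large $t_1$, independent of $L$,
$$
W(t_1)-\Psi(t_1)\ge-\int_{t_1}^{2t_1}B^m\,d\tau .
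$$
In $D_{4t_1^\beta}$, where $\Psi=0$, this follows from \eqref{Wsmall}. Outside that ball it follows from \eqref{W0} and $|Z|\le C(\log t_1)B^m$.

Let $\theta(t_1)=2t_1$, and let $\theta'$ be the factor multiplying $B^m(\theta)$ in \eqref{sub}. For large $t_1$ we have $|\theta'-1|\le\frac12$, so $\theta\in[t/2,2t]$. Apply Lemma \ref{lem.bar} to $W-\Psi$, with $e=\bar e=\LL\Psi$ and $f=-\partial_t\Psi$. We get
$$
W(t)\ge\int_{\theta(t)}^tB^m\,d\tau,\qquad t-\theta(t)\ge c\log t-C,\qquad t_1\le t\le T_L .
$$
If $k<2$, fix $L$ so large that $T_L>t_1$ and $T_L-\theta(T_L)\ge1$. Then apply Lemma \ref{lem.bar} to $W$ for $t\ge T_L$, with $e=f=0$ and $\theta=t-1$. In both cases,
\begin{equation}\label{Wlow}
W\ge c\,t\eta(t)\,B^m\qquad\text{for all large }t .
\end{equation}

(iv) {\sc Conclusion.} The datum is now fixed and compactly supported. So we may take $\omega=Ct^{-2\beta}=o(\eta)$, and then $|Z|\le Ct\eta B^m$. For large $r=t^\beta$ we have $W-Z=(V-V_r)*w_0$. This is $O(r^{2s-N-2})=o(\eta\,t^{1-\alpha m})$, because $w_0$ has zero mass and zero first moment. By \eqref{Wlow}, $Z\ge c\eta\,t^{1-\alpha m}$ in $D_r$.

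Integrate \eqref{param} over $D_r$, with $Y=Z$ and $\rho=Kr$, and divide by $r^{2s}$:
$$
c\,\eta\le CK^{2s}\big(\|w(t)\|_1+\omega\big)+CK^{-N}\eta .
$$
Taking $K$ large proves \eqref{opt}. \qed

\section*{Comments and extensions}

\noindent$\bullet$ Some pointwise condition on the tail is needed for convergence in relative error. Already for $m=1$, a datum comparable to $|x|^{-N-k}$ at infinity with $0<k<2s$ makes $u(t)/B(t)$ unbounded for every $t$.

\smallskip\noindent$\bullet$ The linear case is exceptional. For centred, compactly supported data the representation formula gives the faster rate $t^{-1/s}$. Theorem \ref{thm.opt} shows that this gain is lost for every $m>1$.

\smallskip\noindent$\bullet$ For $m<1$ we have proved that $1/t$ is optimal in the class $u_0=O(F)$. We have not decided whether compactly supported data attain it.

\smallskip\noindent$\bullet$ Corollary \ref{cor}(c) gives an algebraic $L^1$ rate whenever $\mu$ has a finite moment of some positive order. We do not claim that this rate is the best one under moment conditions alone.

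\smallskip\noindent$\bullet$ It would be interesting to find the next term of the asymptotic expansion, and to treat solutions that change sign.

\end{document}
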